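\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\tht}{\vartheta}
\newcommand{\elp}{{\mathcal A}_{q,p}(\widehat{sl}(2)_c)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ol}{\overline}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcounter{rem}
\newcommand{\remark}{\medskip\noindent\refstepcounter{rem}\textsl{Remark \therem}: }
\newenvironment{pf}{\medskip\noindent\textbf{Proof:} }{\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\Large\sf A short proof of the trace exchange relation\\[2mm]
in the elliptic algebra $\elp$}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Avan, Frappat, Rossi and Sorba showed that, when $p^m=q^{c+2}$, a trace $t(z)$
commutes with the generators of $\elp$ up to an explicit scalar function. We
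prove this by evaluating the trace on the two sides of the defining relation.
The $R$-matrix enters only through its half-period shift and through Cramer's
rule, and the former reduces the latter to a product of two $2\times2$
matrices. The quadratic algebra of the $t(z)$, its abelian limits and their
Poisson brackets follow in a few lines.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Avan, Frappat, Rossi et Sorba ont montr\'e que, pour $p^m=q^{c+2}$, une trace
$t(z)$ commute avec les g\'en\'erateurs de $\elp$ \`a une fonction scalaire
explicite pr\`es. Nous le d\'emontrons en \'evaluant cette trace sur les deux
membres de la relation de d\'efinition. La matrice $R$ n'intervient que par sa
translation d'une demi-p\'eriode et par la r\`egle de Cramer, la premi\`ere
ramenant la seconde \`a un produit de deux matrices $2\times2$. L'alg\`ebre
quadratique des $t(z)$, ses limites ab\'eliennes et leurs crochets de Poisson
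s'en d\'eduisent en quelques lignes.
\end{abstract}

\section{Introduction}

The elliptic algebra $\elp$ of \cite{FIJKMY} is presented by a relation
$RLL=LLR^*$. Avan, Frappat, Rossi and Sorba carried over to it the trace $t(z)$
of Reshetikhin and Semenov-Tian-Shansky \cite{RSTS}, first at $c=-2$
\cite{AFRS1} and then on the surfaces $p^m=q^{c+2}$ \cite{AFRS2}. The main
result of \cite{AFRS2}, Theorem 4 there, says that on these surfaces $t(z)$
commutes with $L(w)$ up to an explicit elliptic function. The other results of
that paper are consequences of it.

This theorem was later extended in \cite{AFRS3,AAFRS,AFR1,AFR2}. The shortest
proof known to us, and the closest to ours, is in Section 5.1 of \cite{AFR1}.
Like the original one, it carries a Lax matrix through the factors of $t(z)$
one at a time, using rearranged forms of the defining relation. Two
$R$-matrices are then left under a partial trace. They are brought together by
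an identity on partial transposes and cancelled by the crossing-unitarity
relation. The unitarity, crossing symmetry and quasi-periodicity of $R$ are
taken as input.

Our proof rests on three observations.

\smallskip
a) Nothing has to be carried through $t(z)$. The defining relation, as it
stands, says that $L(w)$ intertwines the matrices $RL$ and $LR^*$ entry by
entry. It therefore intertwines the traces built from them.

\smallskip
b) Both traces are scalar multiples of $t(z)$. For $LR^*$ this is a plain
cancellation. For $RL$ it is one line of Cramer's rule.

\smallskip
c) Cramer's rule for $R$ can be proved without first proving unitarity or
crossing symmetry. The half-period shift exchanges the two blocks of an
eight-vertex matrix, so one block suffices. In that block the rule is, up to
normalization, $(a-\sigma)(a+\sigma)=a^2-1$ with $\sigma$ a Pauli matrix.

\smallskip
The reading of the defining relation in a) is the familiar intertwining of a
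coproduct with its opposite \cite{Dr,FRT}. Cramer's rule with a shifted
argument belongs to the theory of the quantum determinant; see \cite{Skl}, and
\cite{AFR1,FIR} for the present algebra. The half-period shift is used in all
the earlier proofs, and appears in our form in \cite{AAFRS}. Thus we claim the
route, and none of the statements, as our contribution.

We begin by fixing the notation and proving the two properties of $R$ that are
needed. No result of the papers above is assumed.

\subsection{The algebra $\elp$ and the trace $t(z)$}

Let $0<|p|,|q|<1$. We write
$(x;a_1,\dots,a_r)_\infty=\prod_{n_i\ge0}(1-xa_1^{n_1}\cdots a_r^{n_r})$ and
$\tht_a(x)=(x;a)_\infty(a/x;a)_\infty(a;a)_\infty$, so that
\begin{equation}\label{theta}
\tht_a(ax)=\tht_a(x^{-1})=-x^{-1}\tht_a(x).
\end{equation}
Put $\Theta=\tht_{p^2}$, $\tht=\tht_{q^4}$ and
\begin{equation}
s(x)=-\frac{p^{1/4}}{x}\,\frac{\Theta(x^2)}{\Theta(px^2)},\qquad
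\varphi(x)=\frac{x}{q^{1/2}}\,\frac{\tht(q^2x^2)}{\tht(x^2)}.
\end{equation}
By \eqref{theta}, both functions change sign under $x\to-x$ and under
$x\to x^{-1}$, and
\begin{equation}\label{sphi}
s(-p^{1/2}x)=s(x)^{-1},\qquad \varphi(qx)=-\varphi(x)^{-1}.
\end{equation}
All exchange functions will be products of values of
\begin{equation}\label{U}
U(x)=-\varphi(x)^2
=q^{-1}\,\frac{\tht(q^2x^2)\,\tht(q^2x^{-2})}{\tht(x^2)\,\tht(x^{-2})}.
\end{equation}
This function does not depend on $p$, and
\begin{equation}\label{Usym}
U(-x)=U(x^{-1})=U(x),\qquad U(qx)=U(x)^{-1}.
\end{equation}

An eight-vertex matrix on $\CC^2\otimes\CC^2$ is one of the form
\[
[e_1,e_2,e_3,e_4]=
\begin{pmatrix} e_1&0&0&e_4\\ 0&e_2&e_3&0\\ 0&e_3&e_2&0\\ e_4&0&0&e_1
\end{pmatrix}.
\]
It is the direct sum of an outer and a central $2\times2$ block. Baxter's
$R$-matrix \cite{Ba} is
\begin{equation}\label{R}
R(x)=\rho(x)\,[a,b,1,d],\qquad
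a=\frac{s(qx)}{s(q)},\quad b=\frac{s(x)}{s(q)},\quad d=s(x)s(qx).
\end{equation}
With $X=x^2$ and $\Gamma(X)=(pq^4/X;p,q^4)_\infty/(X;p,q^4)_\infty$, its
normalization is $\rho(x)=\varphi(x)h(X)/\kappa(X)$, where
\begin{equation}\label{norm}
h(X)=\frac{\Theta(q^2)\,\Theta(pX)}{\Theta(p)\,\Theta(q^2X)},\qquad
\frac1{\kappa(X)}=\frac{\Gamma(q^4X)\,\Gamma(pX)}{\Gamma(q^2X)\,\Gamma(pq^2X)}.
\end{equation}
This is the matrix $R^+$ of \cite{AFRS2}. In the notation used there,
$s(x)=k^{1/2}\operatorname{snh}u$ by Jacobi's product formula,
$\varphi(x)=\tau(q^{1/2}/x)$ and $h/\kappa=1/\mu$. The matrix $R^*$ is obtained
from $R$ on replacing $p^{1/2}$ by $p^{*1/2}=p^{1/2}q^{-c}$. Its products
converge for $|p^*|<1$; for other values see Remark \ref{rem:star}.

The generators of $\elp$ form a $2\times2$ matrix $L(z)$ subject to
\begin{equation}\label{RLL}
R_{12}(z/w)\,L_1(z)\,L_2(w)=L_2(w)\,L_1(z)\,R^*_{12}(z/w).
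\end{equation}
The definition also fixes the parity of the entries and the value of the
quantum determinant, neither of which we shall use. We work at the same formal
level as \cite{AFRS2,AFR1}: the coefficients in \eqref{RLL} are meromorphic
functions, $L(z)$ is invertible, and the entries of $L$ and $L^{-1}$ at the
arguments considered can be multiplied associatively.

Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$L^+(z)=L(q^{c/2}z)$ and $L^-(z)=\sigma L(-p^{1/2}z)\sigma$. The operator to be
studied is $t(z)=\Tr\big(L^+(q^{c/2}z)L^-(z)^{-1}\big)$. Since $\sigma$ is
numerical,
\begin{equation}\label{t}
t(z)=\Tr\big(\sigma\,L(q^cz)\,\sigma\,L(-p^{1/2}z)^{-1}\big).
\end{equation}

From now on every matrix is regarded as a $2\times2$ matrix in the first space,
with entries in the ring $\operatorname{End}(\CC^2)\otimes\elp$. The symbols
$\Tr$ and $\sigma$ refer to the first space. In this picture $L_2(w)$ is a
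single element of the ring of entries, and the entries of $L(z)=L_1(z)$ commute
with those of $R(x)$.

\subsection{Two properties of the $R$-matrix}

The adjugate of a $2\times2$ matrix over any ring is
\[
\ol A=\Tr A-A=\begin{pmatrix}A_{22}&-A_{12}\\-A_{21}&A_{11}\end{pmatrix}.
\]
One has $\Tr\ol A=\Tr A$ and, with no commutativity assumption,
\begin{equation}\label{adj}
\Tr(A\ol B)=\Tr A\,\Tr B-\Tr(AB)=\Tr(\ol AB).
\end{equation}
The usual rule $\ol{AB}=\ol B\;\ol A$ holds as soon as each entry of $A$
commutes with each entry of $B$. On eight-vertex matrices,
\[
\sigma[e_1,e_2,e_3,e_4]\sigma=[e_2,e_1,e_4,e_3],\qquad
\ol{[e_1,e_2,e_3,e_4]}=[e_2,e_1,-e_3,-e_4].
\]
In particular, conjugation by $\sigma$ exchanges the two blocks and commutes
with taking the adjugate.

\begin{lem}\label{lem}
The matrix $R$ obeys the half-period relation and Cramer's rule:
\begin{align}
\sigma R(x)\sigma&=U(x)\,R(-p^{1/2}x),\label{half}\\
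\ol{R(x)}\,R(qx)&=1.\label{cramer}
\end{align}
\end{lem}

\begin{pf}
These are identities between meromorphic functions, so we may take $p$ and $q$
generic. Up to constant factors, $\Gamma(pX)/\Gamma(X)$ equals $\tht(X)$ and
$\Gamma(q^4X)/\Gamma(X)$ equals $\Theta(X)\Theta(pX)$.

By \eqref{sphi}, the shift $x\to-p^{1/2}x$ turns $[a,b,1,d]$ into
$d^{-1}[b,a,d,1]$. It multiplies $\rho$ by $-d/\varphi(x)^2=d/U(x)$, because
\[
\frac{h(pX)}{h(X)}=-\frac{q\,d}{p^{1/2}},\qquad
\frac{\kappa(X)}{\kappa(pX)}
=\frac{\tht(q^4X)\,\tht(pX)}{\tht(q^2X)\,\tht(pq^2X)}
=\frac{p^{1/2}}{q\,\varphi(x)\,\varphi(-p^{1/2}x)}.
\]
This proves \eqref{half}.

Let $K(x)=\ol{R(x)}R(qx)$. From \eqref{half} and $U(x)U(qx)=1$ we get
$\sigma K(x)\sigma=K(-p^{1/2}x)$. It is therefore enough to show that the
central block of $K$ is identically $1$. Since $b(qx)=a(x)$, this block is the
scalar
\[
\rho(x)\rho(qx)
\begin{pmatrix}a&-1\\-1&a\end{pmatrix}
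\begin{pmatrix}a&1\\1&a\end{pmatrix}
=\frac{\Theta(q^2)^2\,\Theta(pq^2X)^2}{\Theta(p)^2\,\Theta(p^2X)\,\Theta(q^4X)}
\,(1-a^2).
\]
Here we used $\varphi(x)\varphi(qx)=-1$ and
\[
\frac1{\kappa(X)\kappa(q^2X)}
=\frac{\Gamma(q^6X)\,\Gamma(pX)}{\Gamma(q^2X)\,\Gamma(pq^4X)}
=\frac{\Theta(q^2X)\,\Theta(pq^2X)}{\Theta(pX)\,\Theta(p^2X)}.
\]
The scalar is a function of $X$ invariant under $X\to p^2X$. It has no poles:
$\Theta(pq^2X)^2$ cancels the denominator of $a^2$, and $1-a^2$ vanishes at
$X=1$ and $X=q^{-4}$. So it is constant. At $X=q^{-2}$, where $a=0$, it
equals~$1$.
\end{pf}

\section{The exchange relation in $\elp$}

For $n\le0$ we read $\prod_{j=1}^{n}f_j$ as $\prod_{j=n+1}^{0}f_j^{-1}$, so that
$\prod_{j=1}^{n}f_j=f_n\prod_{j=1}^{n-1}f_j$ for every $n\in\ZZ$.

\begin{thm}[Theorem 4 of \cite{AFRS2}]\label{main}
Let $m\in\ZZ$ and $p^m=q^{c+2}$. Then
\begin{equation}\label{tL}
t(z)\,L(w)=F(m,w/z)\,L(w)\,t(z),\qquad
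F(m,x)=\prod_{j=1}^{2m}U(p^{-j/2}x).
\end{equation}
In terms of theta functions, by \eqref{U},
\begin{align*}
F(m,x)&=\prod_{j=1}^{2m}q^{-1}\,
\frac{\tht(q^2p^{-j}x^2)\,\tht(q^2p^{j}x^{-2})}
{\tht(p^{-j}x^2)\,\tht(p^{j}x^{-2})}&&(m\ge0),\\
F(m,x)&=\prod_{j=0}^{2|m|-1}q\,
\frac{\tht(p^{j}x^2)\,\tht(p^{-j}x^{-2})}
{\tht(q^2p^{j}x^2)\,\tht(q^2p^{-j}x^{-2})}&&(m<0).
\end{align*}
\end{thm}

\begin{pf}
For an invertible matrix function $M(z)$, let $t[M]$ be the expression
\eqref{t} with $M$ in place of $L$. Relation \eqref{RLL} says that $L_2(w)$
intertwines the functions $RL=R(z/w)L(z)$ and $LR^*=L(z)R^*(z/w)$. Since
$L_2(w)$ commutes with $\sigma$, and intertwining is preserved by products,
inverses and $\Tr$,
\begin{equation}\label{inter}
t[RL]\;L_2(w)=L_2(w)\;t[LR^*].
\end{equation}

We evaluate the two traces. Put $x=z/w$, $y=-p^{1/2}x$ and $u_j=U(p^{j/2}x)$.
We have $y=-p^{*1/2}q^cx$ and, by hypothesis,
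$q^cx=(-p^{1/2})^{2m-1}q^{-2}y$. Hence \eqref{half} and \eqref{Usym} give
\[
R^*(q^cx)\,\sigma=u_{2m}\,\sigma R^*(y),\qquad
P\,\sigma R(q^cx)=R(q^{-2}y)\,\sigma,\qquad P=\prod_{j=1}^{2m-1}u_j .
\]
Write $A=L(q^cz)$, $B=L(-p^{1/2}z)$ and $Q=\sigma A\sigma B^{-1}$, so that
$t(z)=\Tr Q$. Then
\begin{align}
t[LR^*]&=\Tr\big(\sigma A\,R^*(q^cx)\,\sigma\,R^*(y)^{-1}B^{-1}\big)
=u_{2m}\,t(z),\label{right}\\[1mm]
P\,t[RL]&=\Tr\big(R(q^{-2}y)\,Q\,R(y)^{-1}\big)
=\Tr\big(R(q^{-2}y)\,Q\;\ol{R(q^{-1}y)}\big)\nonumber\\
&=\Tr\big(\ol Q\;\,\ol{R(q^{-2}y)}\,R(q^{-1}y)\big)
=\Tr\ol Q=t(z).\label{left}
\end{align}
In \eqref{left} we used \eqref{cramer}, then \eqref{adj} together with the fact
that the entries of $Q$ commute with those of $R$, then \eqref{cramer} again.
So \eqref{inter} reads $t(z)L(w)=Pu_{2m}\,L(w)t(z)$. Finally
$u_j=U(p^{-j/2}w/z)$ by \eqref{Usym}, whence $Pu_{2m}=F(m,w/z)$.
\end{pf}

\remark The case $m=0$ is included. It gives the centrality of $t(z)$ at $c=-2$
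found in \cite{AFRS1}.

\remark The evaluations \eqref{right} and \eqref{left} do not use \eqref{RLL},
so they remain true for $L=1$. This gives the exchange function a simple
meaning: $F(m,w/z)=t[R^*]/t[R]$.

\remark\label{rem:star}%
Of $R^*$ we used only its invertibility and its half-period relation. The
theorem therefore holds for any continuation of $R^*$ beyond $|p^*|<1$ that
keeps these two properties.

\medskip
The quadratic algebra of the $t(z)$ is now obtained by counting factors.

\begin{thm}[Theorem 5 of \cite{AFRS2}]
Let $p^m=q^{c+2}$. Put $n=2m-1$ if $m>0$ and $n=2|m|$ if $m\le0$. Then
$t(z)t(w)={\mathcal Y}(w/z)\,t(w)t(z)$, where
\begin{equation}\label{Y}
{\mathcal Y}(x)=\prod_{j=1}^{n}\frac{U(p^{j/2}x)}{U(p^{-j/2}x)}
=\left[\,\prod_{j=1}^{n}x^2\,
\frac{\tht(p^jx^{-2})\,\tht(q^2p^jx^2)}{\tht(p^jx^2)\,\tht(q^2p^jx^{-2})}
\right]^2 .
\end{equation}
\end{thm}

\begin{pf}
Apply \eqref{tL} to the two Lax matrices in $t(w)$. With $u_j=U(p^{j/2}x)$,
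this gives
\[
{\mathcal Y}(x)=\frac{F(m,q^cx)}{F(m,-p^{1/2}x)}
=\prod_{j=1}^{2m}\frac{u_{2m-j}}{u_{1-j}}=\prod_{j=1}^{n}\frac{u_j}{u_{-j}}.
\]
The second form follows from
$u_j/u_{-j}=\varphi(p^{j/2}x)^2/\varphi(p^{j/2}/x)^2$.
\end{pf}

\section{Abelian limits and their Poisson brackets}

We stay on the surface $p^m=q^{c+2}$. The two remaining results of \cite{AFRS2}
come from the single identity $U(\pm qx)=U(x)^{-1}$.

\begin{thm}[Theorem 6 of \cite{AFRS2}]
Let $p=q^{2k}$ with $k$ a non-zero integer. Then $[t(z),t(w)]=0$. If $k$ is
odd, $F(m,x)=1$ and $t(z)$ is central. If $k$ is even,
$F(m,x)=\varphi(x)^{4m}$.
\end{thm}

\begin{pf}
Insert $U(p^{\pm j/2}x)=U(x)^{(-1)^{jk}}$ into \eqref{tL} and \eqref{Y}.
\end{pf}

\begin{thm}[Theorem 7 of \cite{AFRS2}]
Let $p^{1-\beta/2}=q^{2k}$ and $x=w/z$. The bracket
$\{t(z),t(w)\}_k=\lim_{\beta\to0}\beta^{-1}[t(z),t(w)]$ is
\begin{equation}
\{t(z),t(w)\}_k=2k\nu\,\ln q\;\frac{x\varphi'(x)}{\varphi(x)}\;t(z)t(w),
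\end{equation}
where $\nu=-m$ for $k$ odd, $\nu=m(2m-1)$ for $k$ even, and
\[
\frac{x\varphi'(x)}{\varphi(x)}=\frac{1+x^2}{1-x^2}
+2\sum_{j\ge1}(-1)^j\left(\frac{q^{2j}x^2}{1-q^{2j}x^2}
-\frac{q^{2j}x^{-2}}{1-q^{2j}x^{-2}}\right).
\]
\end{thm}

\begin{pf}
At $\beta=0$ we have ${\mathcal Y}=1$ and $d\ln p/d\beta=k\ln q$. The function
$xU'/U=2x\varphi'/\varphi$ changes sign under $x\to\pm qx$. Hence \eqref{Y}
gives
\[
\frac{d{\mathcal Y}}{d\beta}\Big|_{\beta=0}
=2k\ln q\;\frac{x\varphi'(x)}{\varphi(x)}\sum_{j=1}^{n}(-1)^{jk}j ,
\]
and the sum equals $\nu$ for either sign of $m$. The series is the logarithmic
derivative of the product defining $\varphi$.
\end{pf}

\section{Final remarks}

The proof of Theorem \ref{main} also covers the larger family of
\cite{AAFRS,AFR1}. Consider
$\Tr\big(\sigma^{i}L((-p^{*1/2})^{j}z)\,\sigma^{j}L(z)^{-1}\big)$ on the
surface $(-p^{1/2})^{i}(-p^{*1/2})^{j}=q^{-2}$. Relation \eqref{inter} is
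unchanged, and in \eqref{right} and \eqref{left} only the numbers of
half-period shifts are different.

The use of the adjugate, on the other hand, is particular to $2\times2$
matrices, whereas the argument of \cite{AFR1} applies to $\widehat{gl}(N)$. For
$N=2$ the adjugate is a conjugated transpose, and \eqref{cramer} implies the
crossing-unitarity relation. The advantage of \eqref{cramer} is that it can be
checked on one block and then used as it stands.

Finally, like the earlier proofs, ours concerns exchange relations with
meromorphic coefficients. It does not address the $\delta$-function terms that
may appear when these relations are expanded in modes.

\end{document}
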